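\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\allowdisplaybreaks

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{korr}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{example}[theo]{Example}

\newcommand{\pk}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\PH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\ve}{\varepsilon}
\newcommand{\QED}{\hfill$\Box$\medskip}

\title{\bf\Large Exact Tail Asymptotics of Suprema of Continuous Gaussian Processes:\\ an Invariance Principle and a Product Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

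\noindent{\bf Abstract:} Let $X$ be a centered Gaussian process with unit variance and continuous sample paths on a compact metric space. We show that the exact asymptotics of $\pk{\sup X>u}$ does not change when the squared canonical metric $d^2$ of $X$ is perturbed by $O(d^4)$, its zeros being kept. No entropy or regular variation condition is imposed, the result is uniform over all trends, and the order $d^4$ is optimal. It follows that the ratio of $\pk{\sup X>u}$ to the standard normal tail is asymptotically multiplicative under products of covariance functions, apart from an obvious obstruction due to sign symmetry. We also extend Pickands' theorem to arbitrary norms on separable Banach spaces. The results are applied to the ruin probability of time-changed fractional Brownian risk processes with infinitely many business lines.

\section{Introduction}

A central theme in the extreme value theory of Gaussian processes is the exact asymptotics of
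\begin{equation}\label{eq:R}
R_X(u):=\frac{1}{\Psi(u)}\,\pk{\sup_{t\in\bT}X(t)>u},\qquad u\to\infty.
\end{equation}
Here $X$ is a centered Gaussian process with continuous sample paths and maximal variance $1$ on a compact metric space $\bT$, and $\Psi$ is the standard normal tail. Pickands (1969) proved that $R_X(u)\sim T\PH_\alpha u^{2/\alpha}$ if $X$ is stationary on $[0,T]$ and its correlation satisfies $1-r(t)\sim|t|^\alpha$ at $0$ and $r<1$ elsewhere. His theorem has been extended in many directions by the double-sum method; see Piterbarg (1996), D\c{e}bicki et al.\ (2017, 2020) and the references there. These results share one idea: near a point of maximal variance, $X$ may be replaced by a simpler process with almost the same increments. The replacement is justified for a finite-dimensional parameter and a covariance with regularly varying local behaviour.

Much less is known for a general continuous process, for instance for the norm of a Gaussian vector in a Banach space. Talagrand (1984) showed that always $R_X(u)=e^{o(u)}$, and entropy conditions give finer bounds; see Adler and Samorodnitsky (1987) and Talagrand (1994). The function $R_X$ may grow faster than every power of $u$. Exact asymptotics have been found for particular norms; see Dobri\'c et al.\ (1988) and Piterbarg and Fatalov (1995). The general exact result is due to Lifshits (1994):
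\begin{equation}\label{eq:Lif}
R_X(u)\sim\E\exp\Bigl(u\sup_{t\in\bT}X(t)-u^2/2\Bigr).
\end{equation}
The right-hand side can be evaluated when the supremum splits into independent summands. In other cases it is usually as hard as the left-hand side, because it still involves the process $X$ itself.

Our goal is to carry out Pickands' replacement step for every continuous Gaussian process, and to determine how accurate the replacing process has to be.

One motivation comes from ruin theory. Let $\mathbf B_\alpha$ be a fractional Brownian motion (fBm) with values in a Banach space, which describes the losses of many business lines. Let $h$ be a sublinear functional which aggregates these losses, and let $L$ be an independent business clock. The ruin probability with initial reserve $u$ is
\begin{equation}\label{eq:ruin}
\pk{\inf_{t\in[0,T]}\Bigl(u+cL(t)^\theta-h\bigl(\mathbf B_\alpha(L(t))\bigr)\Bigr)<0}.
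\end{equation}
For a single line, D\c{e}bicki et al.\ (2014) obtained its asymptotics by studying Gaussian suprema over threshold dependent random intervals. Suppose now that there are infinitely many lines, and that the profit of one line cannot offset the loss of another. Then $h(x)=\sum_kx_k^+$, and \eqref{eq:ruin} concerns a Gaussian field indexed by an infinite-dimensional cube.

{\it Contribution}: a) Theorem \ref{ThmInv} states that a process $X$ with unit variance may be replaced, on the whole of $\bT$ at once and uniformly over all trends, by any continuous Gaussian process $V$ whose canonical metric has the same zeros and satisfies $d_X^2=d_V^2+O(d_V^4)$. By Proposition \ref{PropSharp} no larger error can be allowed.\\
b) Let $X\otimes Y$ be the field whose covariance is the product of the covariances of $X$ and $Y$. Theorem \ref{ThmProd} gives
\begin{equation}\label{eq:prodintro}
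\pk{\sup X\otimes Y>u}\sim\frac{\pk{\sup X>u}\,\pk{\sup Y>u}}{\Psi(u)}
\end{equation}
for all continuous $X$ and $Y$ with maximal variance $1$, provided that one of the two covariances omits the value $-1$. If both processes are symmetric, a factor $1/2$ appears. This is an exact counterpart, for tails, of the inequality of Chevet (1978) for expected suprema. Continuity cannot be weakened to boundedness.\\
c) Theorem \ref{ThmPick} is Pickands' theorem for an arbitrary norm of a stationary Gaussian process in a separable Banach space. Here the covariance need not be of product form.

Special cases of b) and c) are known for Euclidean and Hilbert norms of processes with regular local behaviour; see Iscoe and McDonald (1989), Albin (1990, 1992), Piterbarg (1994) and Hashorva and Ji (2015). For smooth fields on manifolds, the fact that the tail depends only on the intrinsic geometry follows from the tube formula; see Adler and Taylor (2007). We are not aware of earlier versions of a) or b) without regularity assumptions. Our theorems reduce a tail to that of a simpler model, so they give a closed formula only when that model has one.

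The order $d^4$ has a simple explanation. By Sudakov's minoration, a continuous process has only $e^{o(u)}$ points at mutual distance $u^{-1/2}$. Two such points reach the level $u$ together at an extra cost $e^{-\mathrm{const}\cdot u}$. Hence only distances below $u^{-1/2}$ should matter. At those distances an error $d^4$ amounts to a bounded change of $u$, to which $R_X$ is insensitive. The normal comparison inequality of Berman (1964) does not make this rigorous, since it needs a discretization which may have far more than $e^{u}$ points. We prove instead a local form of Slepian's inequality in which no discretization appears (Lemma \ref{LemLoc}).

Section 2 fixes the notation and collects the known facts that we use. The main results are stated in Section 3 and applied to \eqref{eq:ruin} in Section 4. Section 5 contains the proofs.

\section{Preliminaries}

By a {\it continuous Gaussian process} we mean a centered Gaussian process with a.s.\ continuous sample paths on a compact metric space. For such a process $V$ put
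\[
\sigma_V^2(t)=\Var\, V(t),\qquad d_V^2(s,t)=\E(V(s)-V(t))^2,
\]
and let $r_V(s,t)$ be the correlation, defined when $\sigma_V(s)\sigma_V(t)>0$. We write $\Phi=1-\Psi$. The letters $\NN$ and $\xi$, with or without indices, denote independent standard normal variables.

All asymptotic relations refer to $u\to\infty$. The processes are fixed, but {\it trends, boundaries and weights may depend on $u$ in an arbitrary way}. Equivalently, all statements are uniform in these functions.

A {\it weight} is any bounded function $w:\bT\to[0,\infty)$ that is not identically zero. Define
\[
\W(V,w):=\E\sup_{t\in\bT}\,w(t)\exp\bigl(V(t)-\sigma_V^2(t)/2\bigr).
\]
No regularity of $w$ is needed: its graph is separable, so the supremum may be restricted to a fixed countable set. For $w=1$ this is the Wills functional in the form given by Vitale (1996); see Mourtada (2023) and Dospolova et al.\ (2026) for its relation to metric entropy. Clearly $\W(V,w)\ge\sup w$, and $\W$ is monotone, subadditive and positively homogeneous in $w$. Let $B_\alpha$ be a fBm with $\Var\, B_\alpha(t)=t^\alpha$, $\alpha\in(0,2]$. Pickands' constant is
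\begin{equation}\label{eq:H}
\PH_\alpha=\lim_{S\to\infty}S^{-1}\,\W\bigl(\sqrt2B_\alpha|_{[0,S]},1\bigr)\in(0,\infty).
\end{equation}

Let $X$ and $Y$ be continuous Gaussian processes on $\bS$ and $\bT$. Taking them independent, we set $(X\oplus Y)(s,t)=X(s)+Y(t)$. With $(w_1\otimes w_2)(s,t)=w_1(s)w_2(t)$ we have
\begin{equation}\label{eq:oplus}
\W(X\oplus Y,w_1\otimes w_2)=\W(X,w_1)\,\W(Y,w_2).
\end{equation}
The tensor product $X\otimes Y$ is the centered Gaussian field on $\bS\times\bT$ with covariance
\[
\Cov(X(s),X(s'))\,\Cov(Y(t),Y(t')).
\]
It has a continuous version, see Chevet (1978). We call $X$ {\it symmetric} if $X(-s)=-X(s)$ for a continuous involution $s\mapsto-s$ of $\bS$.

Three classical facts will be used.

\smallskip\noindent{\bf G1} (Borell--TIS inequality). If $M$ is the supremum of a bounded separable centered Gaussian process with variances at most $\sigma^2$, then $\pk{M>\E M+x}\le e^{-x^2/(2\sigma^2)}$ for $x>0$, and $\E e^M\le e^{\E M+\sigma^2/2}$.

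\smallskip\noindent{\bf G2} (Adler and Taylor (2007), Lemma 1.3.1; Ledoux and Talagrand (1991), Corollary 3.19). Let $V$ be a continuous Gaussian process, and let $N_V(\delta)$ be the least number of $d_V$-balls of radius $\delta$ that cover $\bT$. Then, as $\delta\downarrow0$,
\[
\E\sup_{d_V(s,t)\le\delta}(V(s)-V(t))\to0,\qquad\delta^2\log N_V(\delta)\to0.
\]

\noindent{\bf G3} (Ehrhard (1983)). If $M$ is the a.s.\ finite supremum of a countable Gaussian family, not necessarily centered, then $y\mapsto\Phi^{-1}(\pk{M\le y})$ is concave.

\smallskip
We close this section with the results of Talagrand (1984) and Lifshits (1994) mentioned above. We need them uniformly in a trend, so a proof is included in Section \ref{s:Lif}.

\begin{theo}\label{ThmLif}
Let $X$ be a continuous Gaussian process with $\max\sigma_X=1$. Then $1\le R_X(u)=e^{o(u)}$. Let $g:\bT\to[0,\infty]$ have infimum $0$ over $\{\sigma_X=1\}$, and put $M_g=\sup(X-g)$. If $v=u+O(1)$, then
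\[
\pk{M_g>u}\sim\Psi(u)\,\E\exp(vM_g-v^2/2).
\]
In particular, $R_X(v)\sim R_X(u)$.
\end{theo}

\section{Main Results}

We first state the invariance principle. Then we turn to the product formula and to Pickands' theorem, and finally to the optimality of the assumptions.

\begin{theo}\label{ThmInv}
Let $X$ and $V$ be continuous Gaussian processes on $\bT$ with $\sigma_X\equiv1$, and let $C\ge0$. For $g:\bT\to[0,\infty]$ with $\inf g=0$ put
\[
q(u)=\frac{\pk{\exists t\in\bT:\ X(t)>u+g(t)}}{\Psi(u)\,\W(uV,e^{-ug})}.
\]
i) If $d_X^2\le d_V^2+Cd_V^4$, then $\limsup_{u\to\infty}q(u)\le1$.\\
ii) If $d_V^2\le d_X^2+Cd_X^4$, then $\liminf_{u\to\infty}q(u)\ge1$.
\end{theo}

By compactness, both conditions hold if $d_X$ and $d_V$ have the same zeros and $d_X^2=d_V^2+O(d_V^4)$ as $d_V\to0$. The normalization $\sigma_X\equiv1$ is harmless, because a varying variance can be absorbed into the trend $g=u(1/\sigma_X-1)$. The value $g=\infty$ allows for threshold dependent subsets of $\bT$.

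The first part of the next corollary says that Slepian's inequality asymptotically survives a second order violation of its hypothesis.

\begin{korr}\label{Cor}
Let all processes below be continuous Gaussian with unit variance.\\
i) If $r_X\ge r_Y-C(1-r_Y)^2$, then for $g$ as in Theorem \ref{ThmInv}
\[
\pk{\exists t:\ X(t)>u+g(t)}\le(1+o(1))\,\pk{\exists t:\ Y(t)>u+g(t)}.
\]
ii) Let $F:[-1,1]^n\to[-1,1]$ be continuous and equal to $1$ only at $(1,\dots,1)$. Suppose that $1-F(r)=\sum_i\kappa_i(1-r_i)+O(\sum_i(1-r_i)^2)$ with all $\kappa_i>0$. If $r_X(s,t)=F(r_{X_1}(s_1,t_1),\dots,r_{X_n}(s_n,t_n))$ on $\bT_1\times\dots\times\bT_n$, then
\[
R_X(u)\sim\prod_{i=1}^nR_{X_i}(\sqrt{\kappa_i}\,u).
\]
\end{korr}

Theorem \ref{ThmInv} and Corollary \ref{Cor} are proved in Section \ref{s:Inv}.

\begin{theo}\label{ThmProd}
Let $X$ and $Y$ be continuous Gaussian processes on $\bS$ and $\bT$ with $\max\sigma_X=1$, and let $Z=X\otimes Y$.\\
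i) If $\max\sigma_Y=1$ and $\Cov(Y(t),Y(t'))>-1$ for all $t,t'$, then
\[
R_Z(u)\sim R_X(u)R_Y(u).
\]
ii) If $\max\sigma_Y=1$ and both $X$ and $Y$ are symmetric, then
\[
R_Z(u)\sim\tfrac12R_X(u)R_Y(u).
\]
iii) Suppose that $r_Y>-1$ wherever it is defined, and fix $\lambda>0$. If $b:\bT\to[\lambda u,\infty]$ satisfies $\inf b/\sigma_Y=u$, then
\[
\pk{\exists(s,t):\ Z(s,t)>b(t)}\sim R_X(u)\,\pk{\exists t:\ Y(t)>b(t)}.
\]
\end{theo}

The proof is in Section \ref{s:Prod}.

Take for $\bS$ the dual unit ball of a separable Banach space with its weak$^*$ topology, and let $X(f)=f(\mathbf X)$ for a centered Gaussian vector $\mathbf X$. Then $\sup_fZ(f,t)=\|\mathbf Y(t)\|$, where $\mathbf Y$ is the Banach-valued Gaussian process with the spatial covariance of $\mathbf X$ and the temporal covariance of $Y$. Statement i) reads
\[
\pk{\sup_{t\in\bT}\|\mathbf Y(t)\|>u}\sim R_Y(u)\,\pk{\|\mathbf X\|>u}.
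\]
Thus the scalar theorems of Pickands and Piterbarg hold for every norm, with the same constants and the same powers of $u$. Statement ii) gives the exact tail of the injective norm of a Gaussian tensor.

\begin{example}\rm
Let $(a_i)$ and $(b_j)$ be summable positive sequences with $\sum a_i^2=\sum b_j^2=1$. The process $X(s)=\sum_ia_is_i\xi_i$ on $\{-1,1\}^{\mathbb N}$ has supremum $\sum_ia_i|\xi_i|$, so \eqref{eq:Lif} gives $R_X(u)\sim\prod_i2\Phi(ua_i)$. The supremum of the tensor product of two such processes does not split into independent terms. Nevertheless, by statement ii),
\[
\pk{\sup_{s,t\in\{-1,1\}^{\mathbb N}}\sum_{i,j}a_ib_js_it_j\xi_{ij}>u}\sim\frac{\Psi(u)}2\prod_i2\Phi(ua_i)\prod_j2\Phi(ub_j).
\]
\end{example}

Next we drop the product form of the covariance. Let $Z$ be a continuous Gaussian process on $\bS\times[0,T]$, $T>0$, which is stationary in time, that is
\[
\Cov(Z(s,t'+t),Z(s',t'))=K_t(s,s'),\qquad0\le t'\le t'+t\le T.
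\]
Put $X=Z(\cdot,0)$ and suppose that $\max\sigma_X=1$. We assume:

\smallskip\noindent{\bf A1}. For some $\alpha\in(0,2]$ the limit $a(s,s')=\lim_{t\downarrow0}t^{-\alpha}(K_0(s,s')-K_t(s,s'))$ exists uniformly on $\bS^2$, and $a(s):=a(s,s)>0$ whenever $\sigma_X(s)=1$.

\smallskip\noindent{\bf A2}. $K_t(s,s')<1$ for all $s,s'\in\bS$ and $t\in(0,T]$.

\smallskip\noindent Note that $a(s)\ge0$ for all $s$, and that nothing but continuity is required of $X$. As above, $\sup_sZ(s,t)$ may be any norm of a Banach-valued stationary Gaussian process.

\begin{theo}\label{ThmPick}
Under {\bf A1} and {\bf A2},
\[
\pk{\sup_{\bS\times[0,T]}Z>u}\sim T\PH_\alpha u^{2/\alpha}\,\pk{\sup_{s\in\bS}\Bigl(X(s)+\frac{\log a(s)}{\alpha u}\Bigr)>u}.
\]
If $a(s)=a_0$ on $\{\sigma_X=1\}$, the last probability may be replaced by $a_0^{1/\alpha}\pk{\sup X>u}$.
\end{theo}

See Section \ref{s:Pick} for the proof. The last result of this section, proved in Section \ref{s:Sharp}, shows that the order of the error in Theorem \ref{ThmInv} and the continuity in Theorem \ref{ThmProd} cannot be relaxed.

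\begin{prop}\label{PropSharp}
i) Let $\omega:[0,2]\to[0,\infty)$ be non-decreasing with $\limsup_{x\downarrow0}\omega(x)/x=\infty$. There exist continuous Gaussian processes $X$ and $Y$ with unit variance such that
\[
0\le r_Y-r_X\le(1-r_Y)\,\omega(1-r_Y)\qquad\text{and}\qquad\limsup_{u\to\infty}\frac{R_X(u)}{R_Y(u)}=\infty.
\]
ii) There exists a bounded centered Gaussian sequence $X$ with unit variance and positive correlations such that $\limsup_{u\to\infty}R_{X\otimes X}(u)/R_X(u)^2\le1/e$.
\end{prop}

\section{Ruin probability of time-changed fBm risk processes in Banach spaces}

Let $\mathbf X$ be a centered Gaussian vector in a separable Banach space $E$, and let $h:E\to\mathbb R$ be continuous and sublinear. By the Hahn--Banach theorem $h(x)=\max_{f\in\bS}f(x)$, where $\bS=\{f\in E^*:f\le h\}$ is compact and metrizable in the weak$^*$ topology. We normalize $h$ by $\max_{f\in\bS}\Var\, f(\mathbf X)=1$ and put
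\[
R(u)=\pk{h(\mathbf X)>u}/\Psi(u).
\]
For $\alpha\in(0,2)$ let $\mathbf B_\alpha$ be the $E$-valued fBm generated by $\mathbf X$. This is the centered Gaussian process with continuous paths such that
\[
\E\bigl(f(\mathbf B_\alpha(t))f'(\mathbf B_\alpha(t'))\bigr)=\E\bigl(f(\mathbf X)f'(\mathbf X)\bigr)\,\E\bigl(B_\alpha(t)B_\alpha(t')\bigr),\qquad f,f'\in E^*.
\]
Fix $c>0$ and $\theta>\alpha/2$. For a horizon $S\in[0,\infty]$ define
\[
\psi_h(u,S)=\pk{\exists t\le S:\ h(\mathbf B_\alpha(t))>u+ct^\theta},\qquad
\psi(u,S)=\pk{\exists t\le S:\ B_\alpha(t)>u+ct^\theta}.
\]
Let the clock $L$ be continuous, non-decreasing and independent of $\mathbf B_\alpha$, with $L(0)=0$. Then \eqref{eq:ruin} equals $\E\psi_h(u,\TT)$ with $\TT=L(T)$. For $S>0$ we set
\[
m(u,S)=\inf_{0<t\le S}\frac{u+ct^\theta}{t^{\alpha/2}},\qquad
s_0=\Bigl(\frac{\alpha}{c(2\theta-\alpha)}\Bigr)^{1/\theta},\qquad
m_u=\frac{2\theta\,s_0^{-\alpha/2}}{2\theta-\alpha}\,u^{1-\frac{\alpha}{2\theta}}.
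\]
Thus $m(u,S)\ge m_u$, with equality for $S\ge s_0u^{1/\theta}$.

\begin{prop}\label{PropRuin}
i) Uniformly in $S\in(0,\infty]$,
\[
\psi_h(u,S)\sim R(m(u,S))\,\psi(u,S).
\]
Hence, for every positive random variable $\TT$, whose law may depend on $u$,
\[
\E\psi_h(u,\TT)\sim\E\bigl(R(m(u,\TT))\,\psi(u,\TT)\bigr).
\]
ii) If $\TT\ge0$ satisfies $\log\pk{\TT\ge s_0u^{1/\theta}}=O(m_u)$, then $\E\psi_h(u,\TT)\sim R(m_u)\,\E\psi(u,\TT)$.
\end{prop}

The proof is given in Section \ref{s:Ruin}. Two scalar results make this explicit. H\"usler and Piterbarg (1999) proved that
\[
\psi(u,\infty)\sim Q\PH_\alpha m_u^{2/\alpha-1}\Psi(m_u),\qquad Q=2^{-1/\alpha}\sqrt{\frac{8\pi}{\alpha(2\theta-\alpha)}}.
\]
By Proposition 4.1 of D\c{e}bicki et al.\ (2014), $\E\psi(u,\TT)\sim\psi(u,\infty)\pk{\TT>s_0u^{1/\theta}}$ if the tail of $\TT$ is regularly varying with a negative index. For such clocks, and also for $\TT=\infty$, we conclude that
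\begin{equation}\label{eq:explicit}
\E\psi_h(u,\TT)\sim Q\PH_\alpha m_u^{2/\alpha-1}\,\pk{h(\mathbf X)>m_u}\,\pk{\TT>s_0u^{1/\theta}}.
\end{equation}

\begin{example}\rm
Let the loss of the $k$th line be $a_kB_\alpha^{(k)}$, where the $B_\alpha^{(k)}$ are independent fBm's, $a_k>0$, $\sum a_k<\infty$ and $\sum a_k^2=1$. Take $E=\ell_1$ and $h(x)=\sum_kx_k^+$. By Theorem \ref{ThmLif}, relation \eqref{eq:explicit} holds with
\[
\pk{h(\mathbf X)>m_u}\sim\Psi(m_u)\prod_{k\ge1}\Bigl(\Phi(m_ua_k)+\tfrac12e^{-m_u^2a_k^2/2}\Bigr).
\]
If $a_k$ is proportional to $k^{-p}$ with $p>1$, the logarithm of the product is of order $m_u^{1/p}$. So forbidding offsets between the lines raises the ruin probability by a stretched exponential factor.
\end{example}

\section{Proofs}

For a centered Gaussian vector $G$ write $\widehat G_i=G_i-\frac12\Var\, G_i$. Let $\eta$ be a centered variable, jointly Gaussian with $G$. Let $F\ge0$ be a Borel function with $F(x+y\mathbf 1)=e^yF(x)$ for all real $y$. Then
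\begin{equation}\label{eq:tilt}
\E F(\widehat G)=\E F\bigl(\widehat{G-\eta\mathbf 1}\bigr).
\end{equation}
Indeed, $F(\widehat G)=e^\eta F(\widehat G-\eta\mathbf 1)$, and the density $e^{\eta-\Var\,\eta/2}$ shifts $G_i-\eta$ by $\Cov(G_i-\eta,\eta)$. This change of measure is standard for Brown--Resnick processes, see Kabluchko et al.\ (2009).

The key step is the following non-asymptotic inequality. When $d_U\le d_V$ everywhere, it holds without an error term, and this is the known monotonicity of the Wills functional; see Mourtada (2023). The interpolation with a smooth maximum follows Chatterjee (2005). The new point is the estimate for distant pairs.

\begin{lem}\label{LemLoc}
Let $U$ and $V$ be continuous Gaussian processes on $\bT$, and let $\Delta\ge1$, $\mu\ge0$. Suppose that $\bT$ is partitioned into $N$ cells, that each cell $A$ has diameter at most $\Delta$ for both $d_U$ and $d_V$, and that
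\[
\E\sup_{s,t\in A}(U(s)-U(t))+\E\sup_{s,t\in A}(V(s)-V(t))\le\mu.
\]
If $d_U(s,t)\le d_V(s,t)$ whenever $d_V(s,t)<8\Delta$, then for every weight $w\le1$
\[
\W(U,w)\le\W(V,w)+N^2e^{\mu-3\Delta^2}\max d_U^2.
\]
\end{lem}

\noindent\textsc{Proof of Lemma} \ref{LemLoc}. By monotone convergence we may replace $\bT$ by a finite set $I$ on which $w>0$. Take $U$ and $V$ independent. For $\vartheta\in[0,1]$ and $\beta>1$ put
\[
G=\sqrt\vartheta\,U+\sqrt{1-\vartheta}\,V,\qquad x_i=\widehat G_i+\log w(i),\qquad F_A=\Bigl(\sum_{i\in A}e^{\beta x_i}\Bigr)^{1/\beta},\quad A\subset I.
\]
Let $F=F_I$, $p_A=(F_A/F)^\beta$ and $p_i=p_{\{i\}}$. As functions of $x$, these satisfy $\sum_j\partial_i\partial_jF=\partial_iF$, and $\partial_i\partial_jF=-(\beta-1)Fp_ip_j$ for $i\ne j$. Let $\Lambda$ be the covariance matrix of $U$ minus that of $V$. Gaussian integration by parts gives
\begin{align}
\frac{d}{d\vartheta}\E F&=\frac12\sum_{i,j}\Lambda_{ij}\E\,\partial_i\partial_jF-\frac12\sum_i\Lambda_{ii}\E\,\partial_iF\notag\\
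&=\frac{\beta-1}4\sum_{i,j}\bigl(d_U^2(i,j)-d_V^2(i,j)\bigr)\,\E(Fp_ip_j).\label{eq:interp}
\end{align}
Call a pair of cells $(A,B)$ {\it bad} if $d_U(i_0,j_0)>d_V(i_0,j_0)$ for some $i_0\in A$ and $j_0\in B$. Only bad pairs contribute positive terms to \eqref{eq:interp}. We shall show that for each of them
\begin{equation}\label{eq:bad}
(\beta-1)\,\E(Fp_Ap_B)\le2|I|^{1/\beta}e^{\mu-3\Delta^2}.
\end{equation}
Since $\max_ie^{x_i}\le F\le|I|^{1/\beta}\max_ie^{x_i}$, the lemma then follows by integrating \eqref{eq:interp} over $\vartheta\in[0,1]$ and letting $\beta\to\infty$.

Fix a bad pair. By assumption $d_U(i_0,j_0)>d_V(i_0,j_0)\ge8\Delta$. Hence $D:=d_G(i_0,j_0)\ge8\Delta$, while $A$ and $B$ have $d_G$-diameter at most $\Delta$. By \eqref{eq:tilt}, the left-hand side of \eqref{eq:bad} does not change when $(G_{i_0}+G_{j_0})/2$ is subtracted from all coordinates of $G$. So we may assume that
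\[
G_{i_0}=\zeta/2,\qquad G_{j_0}=-\zeta/2,\qquad\Var\,\zeta=D^2.
\]
Put $H=\sqrt{F_AF_B}$ and $y=\log(F_A/F_B)$, and define
\[
k(z)=\int_0^z(\beta-\tfrac12)e^{-(\beta-1/2)|z'|}\,dz',\qquad\text{so that }|k|\le1.
\]
From $F\ge\max(F_A,F_B)$ we get
\begin{equation}\label{eq:Hk}
(\beta-1)Fp_Ap_B=(\beta-1)F_A^\beta F_B^\beta F^{1-2\beta}\le Hk'(y).
\end{equation}

Let $c_i=\Cov(\zeta,G_i)$, and let $\partial_c=\sum_ic_i\partial_i$. By the Cauchy--Schwarz inequality, $|c_i-D^2/2|\le D\Delta\le D^2/8$ for $i\in A$. Likewise $|c_j+D^2/2|\le D^2/8$ for $j\in B$. Now $\partial_c\log F_A$ is a convex combination of the $c_i$, $i\in A$, and similarly for $B$. Therefore
\[
\partial_cy\ge\tfrac34D^2,\qquad|\partial_cH|\le\tfrac18D^2H.
\]
A second integration by parts gives
\[
\E\bigl(\zeta Hk(y)\bigr)=\E\bigl(Hk'(y)\,\partial_cy\bigr)+\E\bigl(k(y)\,\partial_cH\bigr).
\]
Since $D\ge1$, it follows that
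\begin{equation}\label{eq:ibp}
\E\bigl(Hk'(y)\bigr)\le\frac4{3D^2}\Bigl(D+\frac{D^2}8\Bigr)(\E H^2)^{1/2}\le2(\E H^2)^{1/2}.
\end{equation}

It remains to bound $H$. For $i\in A\cup B$ the standard deviation of $G_i$ is at least $D/2-\Delta\ge3\Delta$. As $w\le1$ and $G_{i_0}+G_{j_0}=0$, we have
\[
H^2\le|I|^{2/\beta}e^{M-9\Delta^2},\qquad M:=\max_{i\in A,\,j\in B}\bigl((G_i-G_{i_0})+(G_j-G_{j_0})\bigr).
\]
Here $\E M\le2\mu$, and the variables under the maximum have variances at most $4\Delta^2$. By {\bf G1}, $\E H^2\le|I|^{2/\beta}e^{2\mu-7\Delta^2}$. Together with \eqref{eq:Hk} and \eqref{eq:ibp} this proves \eqref{eq:bad}. \QED

The second lemma describes the dependence of $\W$ on the weight.

\begin{lem}\label{LemW}
Let $V$ be a continuous Gaussian process on $\bT$, and let $v=u+O(1)$.\\
i) $\W(vV,1)=e^{o(u)}$.\\
ii) Let $w,w'$ be weights such that $\liminf_{u\to\infty}\sup w>0$ and
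\[
\lim_{\eta\downarrow0}\ \limsup_{u\to\infty}\ \sup\bigl\{|\log(w(t)/w'(t))|:\ \max(w(t),w'(t))\ge e^{-\eta u}\bigr\}=0.
\]
Then $\W(vV,w)\sim\W(vV,w')$.\\
iii) Suppose that $\sigma_V\equiv1$. Let $\phi_1,\dots,\phi_n\ge0$ be continuous functions, independent of $u$, such that $\phi_k(s)=\phi_k(t)$ whenever $d_V(s,t)=0$, and $\phi:=\sum_k\phi_k>0$. Then for all weights $w$
\[
\W(uV,w\phi)\sim\sum_{k=1}^n\W(uV,w\phi_k).
\]
\end{lem}

\noindent\textsc{Proof of Lemma} \ref{LemW}. i) Fix $\ve>0$. By {\bf G2}, $\bT$ can be partitioned into $e^{o(v)}$ cells of $d_V$-diameter at most $\ve v^{-1/2}$. Let $A$ be a cell and $t_0\in A$. By \eqref{eq:tilt}, {\bf G1} and {\bf G2},
\[
\W(vV,1_A)=\W\bigl(v(V-V(t_0)),1_A\bigr)\le\E\exp\Bigl(v\sup_{t\in A}(V(t)-V(t_0))\Bigr)\le e^{o(v)+\ve^2v/2},
\]
uniformly over the cells. Sum over the cells and let $\ve\downarrow0$.

ii) By i), the set where $\max(w,w')<e^{-\eta u}$ contributes $o(1)$ to both functionals. On its complement, $w/w'$ is arbitrarily close to $1$ if $\eta$ is small and $u$ is large. Finally, $\W(vV,w)\ge\sup w$ is bounded away from $0$.

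iii) The inequality ``$\le$'' is subadditivity. For the converse assume that $\sup w=1$, and fix $\ve>0$. By compactness there is $\delta>0$ such that $d_V(s,t)<\delta$ implies $|\phi_k(s)-\phi_k(t)|\le\ve$ for all $k$. Put $e(t)=w(t)e^{uV(t)-u^2/2}$ and
\[
\Theta=\sup\{\min(e(s),e(t)):\ d_V(s,t)\ge\delta\},
\]
with $\Theta=0$ if there is no such pair. For these pairs, $(V(s)+V(t))/2$ has variance at most $1-\delta^2/4$. Bounding the minimum by the geometric mean and using {\bf G1}, we get
\[
\E\Theta\le\exp(u\,\E\sup V-u^2\delta^2/8)\to0.
\]
Given $t_1,\dots,t_n$, let $t^*$ be one of them at which $e$ is largest. For each $k$, either $d_V(t_k,t^*)<\delta$ or $e(t_k)\le\Theta$. Hence
\[
\sum_k\phi_k(t_k)e(t_k)\le(\phi(t^*)+n\ve)\,e(t^*)+n\Theta\max\phi.
\]
Taking suprema and expectations, we find
\[
\sum_k\W(uV,w\phi_k)\le\Bigl(1+\frac{n\ve}{\min\phi}\Bigr)\W(uV,w\phi)+o(1).
\]
This suffices, because $\W(uV,w\phi)\ge\min\phi$ and $\ve$ is arbitrary. \QED

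\subsection{Proof of Theorem \ref{ThmLif}}\label{s:Lif}

By Markov's inequality and Lemma \ref{LemW} i),
\begin{equation}\label{eq:Tal}
\pk{\sup X>u}\le e^{-u^2/2}\,\W(uX,1)=e^{-u^2/2+o(u)}.
\end{equation}
So $1\le R_X(u)=e^{o(u)}$. Let
\[
q_g(x)=\min\{y:\ \pk{M_g\le y}\ge\Phi(x)\},\qquad\rho_g(x)=q_g(x)-x.
\]
Then $q_g$ is non-decreasing, $M_g$ has the law of $q_g(\NN)$, and $q_g$ is convex by {\bf G3}. Since $\pk{M_g\le y}\le\Phi(y)$ and $M_g\le M_0$, we have $0\le\rho_g\le\rho_0$. By \eqref{eq:Tal}, $\rho_0(x)\to0$ as $x\to\infty$. Thus $\rho_g$ is convex and non-increasing.

Put $\ve_u=\rho_0(u/6)$. This tends to $0$ and does not depend on $g$. Comparing slopes with that of the chord over $[u/6,u/3]$, we see that
\begin{equation}\label{eq:slope}
0\le\rho_g(x)\le\ve_u,\qquad u|\rho_g(x)-\rho_g(x')|\le6\ve_u|x-x'|,\qquad x,x'\ge u/3.
\end{equation}
For large $u$ the equation $q_g(x_u)=u$ therefore has a unique solution, and $x_u=u-\rho_g(x_u)\in[u-\ve_u,u]$. Consequently,
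\[
\frac{\pk{M_g>u}}{\Psi(u)}=\frac{\Psi(x_u)}{\Psi(u)}\sim\exp\bigl(u\rho_g(x_u)-\rho_g(x_u)^2/2\bigr)\sim e^{u\rho_g(u)}.
\]
On the other hand, a shift of the normal law gives
\[
\E e^{vM_g-v^2/2}=\E\bigl(e^{vq_g(\NN)-v^2/2};\ \NN<u/3\bigr)+\E\bigl(e^{v\rho_g(\NN+v)};\ \NN+v\ge u/3\bigr).
\]
The first term is at most $\exp(v(u/3+\ve_u)-v^2/2)\to0$. In the second term, \eqref{eq:slope} yields
\[
|v\rho_g(\NN+v)-u\rho_g(u)|\le\ve_u\bigl(7|v-u|+6|\NN|\bigr).
\]
By dominated convergence this term is equivalent to $e^{u\rho_g(u)}\ge1$. The last claim follows by taking $g=0$. \QED

\subsection{Proof of Theorem \ref{ThmInv} and Corollary \ref{Cor}}\label{s:Inv}

Let $\sigma_X\equiv1$ and $\inf g=0$. Then $\E e^{vM_g-v^2/2}=\W(vX,e^{-vg})$. If $v=u+O(1)$, Lemma \ref{LemW} ii) allows us to replace the weight $e^{-vg}$ by $e^{-ug}$. So Theorem \ref{ThmLif} gives
\begin{equation}\label{eq:PW}
\pk{M_g>u}\sim\Psi(u)\,\W(vX,e^{-ug}),\qquad v=u+O(1).
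\end{equation}

Next let $U_1,U_2$ be any continuous Gaussian processes with $d_{U_1}^2\le d_{U_2}^2+Cd_{U_2}^4$. We claim that, uniformly in weights $w\le1$,
\begin{equation}\label{eq:key}
\W(vU_1,w)\le\W((v+C)U_2,w)+o(1),\qquad v\to\infty.
\end{equation}
Apply Lemma \ref{LemLoc} to $vU_1$ and $(v+C)U_2$ with $\Delta=\sqrt v/8$. If $(v+C)d_{U_2}<8\Delta$, then $d_{U_2}^2<1/v$, and hence
\[
v^2d_{U_1}^2\le v^2(1+C/v)\,d_{U_2}^2\le(v+C)^2d_{U_2}^2.
\]
By {\bf G2} and a common refinement, $\bT$ has a partition into $N=e^{o(v)}$ cells of diameter at most $v^{-1/2}/16$ for both $d_{U_1}$ and $d_{U_2}$. For large $v$ it satisfies the assumptions of Lemma \ref{LemLoc}, with $\mu=o(v)$ again by {\bf G2}. The error term is thus at most $\exp(-3v/64+o(v))$, which proves \eqref{eq:key}.

Put $w=e^{-ug}$. Under the assumptions of i) and ii), respectively, \eqref{eq:key} gives
\[
\W((u-C)X,w)\le\W(uV,w)+o(1),\qquad\W(uV,w)\le\W((u+C)X,w)+o(1).
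\]
All these functionals are at least $1$, so Theorem \ref{ThmInv} follows from \eqref{eq:PW}.

For statement i) of the corollary, note that $d_X^2\le d_Y^2+\frac C2d_Y^4$. Apply Theorem \ref{ThmInv} i) with $V=Y$, and \eqref{eq:PW} to $Y$. For statement ii) take $V=\sqrt{\kappa_1}X_1\oplus\dots\oplus\sqrt{\kappa_n}X_n$. The metrics $d_X$ and $d_V$ have the same zeros, and $d_X^2=d_V^2+O(d_V^4)$. Hence $R_X(u)\sim\W(uV,1)$, and we conclude by \eqref{eq:oplus} and \eqref{eq:PW}. \QED

We record two consequences for later use. Every weight is a multiple of some $e^{-ug}$ with $\inf g=0$. So, for all weights $w$,
\begin{equation}\label{eq:WW}
\begin{aligned}
\W(uX,w)&\le(1+o(1))\,\W(uV,w)&&\text{under the assumption of Theorem \ref{ThmInv} i),}\\
\W(uX,w)&\ge(1+o(1))\,\W(uV,w)&&\text{under the assumption of Theorem \ref{ThmInv} ii).}
\end{aligned}
\end{equation}
Moreover, for $g:\bT\to(-\infty,\infty]$,
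\begin{equation}\label{eq:PW2}
\pk{M_g>u}\sim\Psi(u)\,\W(uX,e^{-ug})\qquad\text{whenever }g_0:=\inf g\to0.
\end{equation}
To see this, apply Theorem \ref{ThmLif} at the level $u+g_0$ with the trend $g-g_0$ and $v=u$, and use $\Psi(u+g_0)\sim e^{-ug_0}\Psi(u)$.

\subsection{Proof of Theorem \ref{ThmProd}}\label{s:Prod}

\underline{Unit variances}. Suppose first that $\sigma_X\equiv\sigma_Y\equiv1$ and $r_Y>-1$. Put $x=1-r_X$, $y=1-r_Y$ and $V=X\oplus Y$. By compactness, $(x,y)\in[0,2]\times[0,2-\delta]$ for some $\delta>0$. We have
\[
d_Z^2=2(x+y-xy),\qquad d_V^2=2(x+y).
\]
On this rectangle, $x+y-xy$ vanishes only at the origin, where it is equivalent to $x+y$. Hence $x+y-xy\ge c_1(x+y)$ for some $c_1>0$, and so $d_Z^2\le d_V^2\le d_Z^2+Cd_Z^4$ for some $C$. By \eqref{eq:WW} and \eqref{eq:oplus}, for all weights $w_1,w_2$,
\begin{equation}\label{eq:core}
\W(uZ,w_1\otimes w_2)\sim\W(uX,w_1)\,\W(uY,w_2).
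\end{equation}

\noindent\underline{Reduction to unit variances}. Let $X,Y$ be general, and let $b$ be as in iii). This step does not use the condition on $r_Y$. Each of the probabilities
\[
P_X=\pk{\sup X>u},\quad P_Y=\pk{\exists t:\ Y(t)>b(t)},\quad P_Z=\pk{\exists(s,t):\ Z(s,t)>b(t)}
\]
is at least $\Psi(u)$. Choose $c_0\in(0,1/2]$ with $c_0\max(1,\max\sigma_Y)\le\lambda/2$, and put $\bS'=\{\sigma_X\ge c_0\}$, $\bT'=\{\sigma_Y\ge c_0\}$. By {\bf G1}, restricting the parameters to $\bS'$ and $\bT'$ changes the three probabilities by $o(\Psi(u))$.

On these sets let $\bar X=X/\sigma_X$, $\bar Y=Y/\sigma_Y$ and $\bar Z=\bar X\otimes\bar Y$. Put
\[
g_1=u(1/\sigma_X-1),\qquad g_2=b/\sigma_Y-u,\qquad w_i=e^{-ug_i}.
\]
Both $g_i$ have infimum $0$, since $b/\sigma_Y\ge2u$ outside $\bT'$. Where $b$ is finite, the boundary for $\bar Z$ is
\[
\frac{b}{\sigma_X\sigma_Y}=u+g_1+g_2+\frac{g_1g_2}u.
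\]
It corresponds to the weight $(w_1\otimes w_2)e^{-g_1g_2}$. If $w_1\otimes w_2\ge e^{-\eta u}$, then $g_1g_2\le\eta^2$. So Lemma \ref{LemW} ii) removes the factor $e^{-g_1g_2}$, and \eqref{eq:PW} gives
\begin{equation}\label{eq:three}
\frac{P_X}{\Psi(u)}\sim\W(u\bar X,w_1),\qquad\frac{P_Y}{\Psi(u)}\sim\W(u\bar Y,w_2),\qquad\frac{P_Z}{\Psi(u)}\sim\W(u\bar Z,w_1\otimes w_2).
\end{equation}

\noindent\underline{Statements iii) and i)}. Statement iii) follows from \eqref{eq:core} and \eqref{eq:three}. In i) the minimum of the covariance of $Y$ exceeds $-1$. Therefore $r_Y>-1$ on $\{\sigma_Y\ge1-\ve\}$ for a small $\ve>0$. By {\bf G1} we may restrict $Y$ to this set. Then iii) applies with $b\equiv u$.

\smallskip\noindent\underline{Statement ii)}. We use \eqref{eq:three} with $b\equiv u$. The sets $\bS',\bT'$ and the weights $w_1,w_2$ are invariant under the involutions. Cover $\bT'$ by finitely many open $d_{\bar Y}$-balls of radius $1/2$ with centers $t_k$. Let $\phi_k(t)$ be proportional to $(1/2-d_{\bar Y}(t,t_k))^+$ and normalized by $\sum_k\phi_k=1$. Since $d_{\bar Y}(t,-t)=2$, we have $\phi_k(t)\phi_k(-t)=0$. Hence
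\[
\tilde\phi_k(t):=\tfrac12\bigl(\phi_k(t)+\phi_k(-t)\bigr)=\tfrac12\max\bigl(\phi_k(t),\phi_k(-t)\bigr),\qquad\sum_k\tilde\phi_k=1.
\]
If $d_{\bar Z}((s,t),(s',t'))=0$, then $r_{\bar Y}(t,t')=\pm1$, and thus $\tilde\phi_k(t)=\tilde\phi_k(t')$. Lemma \ref{LemW} iii) and the identity $\bar Z(-s,-t)=\bar Z(s,t)$ now give
\[
\W(u\bar Z,w_1\otimes w_2)\sim\sum_k\W(u\bar Z,w_1\otimes w_2\tilde\phi_k)=\frac12\sum_k\W(u\bar Z,w_1\otimes w_2\phi_k).
\]
On the support of $\phi_k$ we have $r_{\bar Y}\ge1/2$, so \eqref{eq:core} applies to each term. Using Lemma \ref{LemW} iii) once more, we find that the right-hand side is equivalent to
\[
\frac12\W(u\bar X,w_1)\sum_k\W(u\bar Y,w_2\phi_k)\sim\frac12\W(u\bar X,w_1)\,\W(u\bar Y,w_2).
\]
By \eqref{eq:three} this is the claim. \QED

\subsection{Proof of Theorem \ref{ThmPick}}\label{s:Pick}

The function $a(\cdot,\cdot)$ is continuous, being a uniform limit of continuous functions. By {\bf G1} we may replace $\bS$ by $\bS'=\{\sigma_X\ge1-\ve_0\}$ in both probabilities, for any fixed $\ve_0\in(0,1)$. Take $\ve_0$ so small that $a(s)>0$ on $\bS'$. Put
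\[
\bar Z=Z/\sigma_X,\qquad\bar X=X/\sigma_X,\qquad\bar a(s,s')=\frac{a(s,s')}{\sigma_X(s)\sigma_X(s')},\qquad\bar a(s)=\bar a(s,s).
\]
By {\bf A1}, uniformly in $s,s'$ and $t'$,
\begin{equation}\label{eq:metric}
d_{\bar Z}^2\bigl((s,t'+t),(s',t')\bigr)=d_{\bar X}^2(s,s')+2t^\alpha\bigl(\bar a(s,s')+o(1)\bigr),\qquad t\downarrow0.
\end{equation}
By stationarity, $\Cov(\bar Z(s,t),\bar Z(s',0))$ is Lipschitz in $s$ and in $s'$ with respect to $d_{\bar X}$. Hence the uniform limit $\bar a(\cdot,\cdot)$ is uniformly continuous with respect to $d_{\bar X}$. In particular it is bounded below by a positive constant when $d_{\bar X}(s,s')$ is small. It follows that \eqref{eq:metric} is positive for all $s,s'$ and all $t$ in some interval $(0,t_0]$. By {\bf A2} and compactness, the same holds for $t\in[t_0,T]$ after decreasing $\ve_0$. Thus $d_{\bar Z}$ vanishes only if the two times coincide and $d_{\bar X}(s,s')=0$.

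Let $w(s)=\exp(-u^2(1/\sigma_X(s)-1))$. We regard functions of $s$ also as functions of $(s,t)$. By \eqref{eq:PW},
\begin{equation}\label{eq:PZ}
\pk{\sup Z>u}\sim\Psi(u)\,\W(u\bar Z,w).
\end{equation}
Fix $\ve\in(0,1)$. As in the previous proof, take a finite $d_{\bar X}$-continuous partition of unity $(\phi_k)$ on $\bS'$. Choose its supports $\bS_k$ so small that $|\bar a(s,s')/a_k-1|\le\ve/2$ on $\bS_k^2$, for some constants $a_k>0$. On $\bS_k\times[0,T]$ define
\[
V_k^\pm=\bar X\oplus\sqrt{2(1\pm\ve)a_k}\,B_\alpha.
\]
By \eqref{eq:metric} there is $t_1>0$ such that $d_{V_k^-}\le d_{\bar Z}\le d_{V_k^+}$ for time lags up to $t_1$. For larger lags all three metrics are bounded away from $0$ and $\infty$. So, for some $C$,
\[
d_{\bar Z}^2\le d_{V_k^+}^2+Cd_{V_k^+}^4,\qquad d_{V_k^-}^2\le d_{\bar Z}^2+Cd_{\bar Z}^4.
\]
By \eqref{eq:WW}, $\W(u\bar Z,w\phi_k)$ lies asymptotically between the two quantities
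\[
\W(uV_k^\pm,w\phi_k)\sim T\PH_\alpha u^{2/\alpha}(1\pm\ve)^{1/\alpha}\,\W\bigl(u\bar X,w\,a_k^{1/\alpha}\phi_k\bigr).
\]
Here we used \eqref{eq:oplus}, self-similarity and \eqref{eq:H}. Now sum over $k$, and apply Lemma \ref{LemW} iii) both to $\bar Z$ and to $\bar X$. The function $\sum_ka_k^{1/\alpha}\phi_k(s)$ lies between the values $(\bar a(s)/(1\pm\ve/2))^{1/\alpha}$. Letting $\ve\downarrow0$, we obtain
\begin{equation}\label{eq:WZ}
\W(u\bar Z,w)\sim T\PH_\alpha u^{2/\alpha}\,\W(u\bar X,w\,\bar a^{1/\alpha}).
\end{equation}

Finally, the inequality $X(s)+\log a(s)/(\alpha u)>u$ means $\bar X(s)>u+g(s)$, where $e^{-ug}=w\,a^{1/(\alpha\sigma_X)}$ and $\inf g=O(1/u)$. By \eqref{eq:PW2}, the probability on the right-hand side of the theorem is equivalent to $\Psi(u)\W(u\bar X,w\,a^{1/(\alpha\sigma_X)})$. Wherever one of the weights $w\,a^{1/(\alpha\sigma_X)}$ and $w\,\bar a^{1/\alpha}$ exceeds $e^{-u}$, we have $1-\sigma_X=O(1/u)$, so their ratio tends to $1$. Lemma \ref{LemW} ii), \eqref{eq:PZ} and \eqref{eq:WZ} give the first claim. If $a=a_0$ on $\{\sigma_X=1\}$, the same lemma replaces $\bar a$ by $a_0$ in \eqref{eq:WZ}. \QED

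\subsection{Proof of Proposition \ref{PropSharp}}\label{s:Sharp}

i) Choose $x_j\in(0,16^{-j}]$, $j\ge1$, such that $\omega_j:=\min(1,\omega(x_j))\ge16^jx_j$. The sequence $e_n=\E\max_{i\le n}\xi_i$ starts at $0$, tends to infinity and has increments at most $1$. So we can choose $n_j$ with $2^{-j}\le\sqrt{x_j}\,e_{n_j}\le2^{1-j}$. On $\bT=\prod_j\{1,\dots,n_j\}$ define
\[
Y(t)=c_Y\xi_0+\sum_j\sqrt{x_j}\,\xi_{j,t_j},\qquad X(t)=c_X\xi_0+\sum_j\sqrt{x_j(1+\omega_j)}\,\xi_{j,t_j},
\]
where the constants $c_X,c_Y$ make the variances equal to $1$. Since $\E\max_{i\le n}|\xi_i|\le2e_n+1$, both series converge uniformly a.s. Hence $X$ and $Y$ are continuous. With $J=\{j:s_j\ne t_j\}$,
\[
1-r_Y(s,t)=\sum_{j\in J}x_j,\qquad r_Y(s,t)-r_X(s,t)=\sum_{j\in J}x_j\omega_j.
\]
As $\omega$ is non-decreasing, the required inequalities between the correlations hold.

Let $f_n(v)=\log\E\exp(v\max_{i\le n}\xi_i-v^2/2)$ for $v\ge0$. By \eqref{eq:interp}, $f_n$ is non-decreasing. The function $f_n(v)+v^2/2$ is convex with derivative $e_n$ at $0$, so $f_n'(v)\ge e_n-v$. By \eqref{eq:Lif} and independence,
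\[
\log\frac{R_X(u)}{R_Y(u)}=\sum_j\Bigl(f_{n_j}\bigl(u\sqrt{x_j(1+\omega_j)}\bigr)-f_{n_j}\bigl(u\sqrt{x_j}\bigr)\Bigr)+o(1).
\]
All terms are non-negative. Take $u=u_j:=e_{n_j}/(4\sqrt{x_j})$, which tends to infinity. Both arguments in the $j$th term are then at most $e_{n_j}/2$. So this term is at least
\[
\frac{e_{n_j}^2}8\bigl(\sqrt{1+\omega_j}-1\bigr)\ge\frac{e_{n_j}^2\omega_j}{24}\ge\frac{4^j}{24}\to\infty.
\]

ii) Let $U$ be any bounded centered Gaussian process with unit variance on a countable set, and define $\rho_0$ for $U$ as in Section \ref{s:Lif}. This function is convex and non-negative, and by {\bf G1} it is bounded at $+\infty$. So it decreases to a limit $\ell_U\ge0$. The slope bound in \eqref{eq:slope} holds with $\ve_u=\rho_0(u/6)-\ell_U$. The two computations which follow \eqref{eq:slope}, with $v=u$, now give
\[
R_U(u)\sim e^{u\rho_0(u)-\ell_U^2/2},\qquad\W(uU,1)\sim e^{u\rho_0(u)}=e^{\ell_Uu+o(u)}.
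\]
Take $X(k)=\sqrt{1-x_k}\,\xi_0+\sqrt{x_k}\,\xi_k$ with $x_k=1/(2\log k)$, $k\ge2$. Since $\limsup_k\sqrt{x_k}\,\xi_k=1$ a.s., this sequence is bounded and $\sup X\ge\xi_0+1$. Hence $\ell_X\ge1$.

For $Z=X\otimes X$ we have $d_Z\le d_{X\oplus X}$, so $\W(uZ,1)\le\W(uX,1)^2$ by \eqref{eq:interp} and \eqref{eq:oplus}. Thus $Z$ is bounded and $\ell_Z\le2\ell_X$. If this inequality is strict, then $R_Z/R_X^2\to0$. Otherwise $\limsup R_Z/R_X^2\le\exp(\ell_X^2-\ell_Z^2/2)=e^{-\ell_X^2}\le1/e$. \QED

\subsection{Proof of Proposition \ref{PropRuin}}\label{s:Ruin}

i) Let $X(f)=f(\mathbf X)$, $f\in\bS$, so that $R_X=R$. Let $Y(t)=B_\alpha(t)/(1+t^\theta)$ and $Y(\infty)=0$. Since $\theta>\alpha/2$, this is a continuous Gaussian process on $[0,\infty]$, and its correlations are positive. Put $\tau=\min(S,u^{1/\theta})$ and
\[
b(t)=\frac{u+c\tau^\theta t^\theta}{\tau^{\alpha/2}(1+t^\theta)}\quad\text{for finite }t\le S/\tau,\qquad b(t)=\infty\quad\text{otherwise}.
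\]
By self-similarity,
\[
\psi_h(u,S)=\pk{\exists(f,t):\ (X\otimes Y)(f,t)>b(t)},\qquad\psi(u,S)=\pk{\exists t:\ Y(t)>b(t)}.
\]
We have $\inf b/\sigma_Y=m(u,S)\ge m_u\to\infty$. Considering the cases $\tau=S$ and $\tau=u^{1/\theta}$ separately, we also find
\[
b\ge\min(c,\tfrac12)\,u\tau^{-\alpha/2},\qquad m(u,S)\le(1+c)\,u\tau^{-\alpha/2}.
\]
So Theorem \ref{ThmProd} iii) applies at the level $m(u,S)$ with $\lambda=\min(c,\frac12)/(1+c)$, and gives the first claim. The second follows by integration, since the first is uniform in $S$.

ii) Choose $C>0$ such that $\pk{\TT\ge s_0u^{1/\theta}}\ge e^{-Cm_u}$ for large $u$. Considering only the time $s_0u^{1/\theta}$, we see that both $\E\psi(u,\TT)$ and $\E\psi_h(u,\TT)$ are at least $e^{-Cm_u}\Psi(m_u)$.

Write $m=m(u,S)$. By \eqref{eq:three} and Lemma \ref{LemW} i), both $\psi(u,S)$ and $\psi_h(u,S)$ are at most $e^{o(m)}\Psi(m)$, uniformly in $S$. For large $u$ this is at most $\Psi(m-1)$. Hence the horizons with $m(u,S)>m_u+C+2$ contribute at most
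\[
\Psi(m_u+C+1)=o\bigl(e^{-Cm_u}\Psi(m_u)\bigr)
\]
to either expectation. The horizon $S=0$ contributes nothing. For all other horizons $R(m(u,S))\sim R(m_u)$ uniformly, by Theorem \ref{ThmLif}, and i) completes the proof. \QED

\end{document}
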